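\documentclass[12pt]{amsart}

\newcommand{\id}{\mathrm{id}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\hf}{\tfrac12}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\tC}{\widetilde{C}}
\DeclareMathOperator{\Inv}{Inv}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\title[Hultman elements for affine groups]{Hultman elements for the affine symmetric and affine hyperoctahedral groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An element of a Coxeter group is Hultman if its inversion arrangement has as many chambers as its lower Bruhat interval has elements. Woo showed that the Hultman elements of the hyperoctahedral groups are those defined by pseudo-inclusions. We extend this theorem to the affine Weyl groups of types A and C. There an element is Hultman if and only if it is defined by pseudo-inclusions and is narrow, a global condition that is automatic in finite type. We also show that, unlike in the finite symmetric and hyperoctahedral groups, no finite list of Billey--Postnikov patterns characterizes these elements.
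\end{abstract}

\maketitle

\section{Introduction}

Let $w$ be an element of a Coxeter group. Its {\bf inversion arrangement} $\mathcal{A}_w$ consists of the linear hyperplanes defined by the positive roots that $w$ makes negative. This arrangement is finite even when the group is not. Write $c(w)$ for its number of chambers and $s(w)$ for the size of the Bruhat interval $[\id,w]$. We call $w$ a {\bf Hultman element} if $c(w)=s(w)$.

Settling a conjecture of Postnikov, Hultman, Linusson, Shareshian, and Sj\"ostrand~\cite{HLSS} proved that $c(w)\leq s(w)$ in finite groups, and that a permutation is Hultman exactly when it avoids 4231, 35142, 42513, and 351624. These are the permutations defined by inclusions of Gasharov and Reiner~\cite{GR}, and also those satisfying the right hull condition of Sj\"ostrand~\cite{Sjo}. Hultman~\cite{Hult} characterized equality in any finite group by distances in the Bruhat graph. Woo~\cite{Woo} then treated the hyperoctahedral group $B_n$. He showed that being Hultman is equivalent to being defined by pseudo-inclusions, to a relaxed right hull condition, and to avoiding 31 patterns in the sense of Billey and Postnikov~\cite{BP}.

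We extend Woo's theorem to two families of infinite groups, the affine symmetric groups $\tS_n$ and the affine hyperoctahedral groups $\tC_n$. Both act on the half-integers $\I=\Z+\hf$.
\begin{itemize}
\item In {\bf type A}, put $N=n$ and $\kappa=1$, and let $G$ be generated by $x\mapsto x+N$. The group $\tS_n$ consists of the permutations $w$ of $\I$ that commute with $G$ and satisfy $\sum_{0<x<N}(w(x)-x)=0$.
\item In {\bf type C}, put $N=2n$ and $\kappa=2$, and let $G$ be generated by $x\mapsto x+N$ and $x\mapsto -x$. The group $\tC_n$ consists of all permutations of $\I$ that commute with $G$. The multiples of $n$ are called {\bf mirrors}. (There are no mirrors in type A.)
\end{itemize}

A {\bf box} is a pair $(a,b)\in\Z^2$. It is {\bf central} if $a=b$ is a mirror. Set
$$U_w(a,b):=\{x<a\mid w(x)>b\},\qquad D_w(a,b):=\{x>a\mid w(x)<b\},$$
and let $h_w:=\#U_w+\#D_w$ and $d_w:=\min(\#U_w,\#D_w)$. A box is {\bf essential} if $h_w$ is larger at each of its four neighbors. An essential box is {\bf bad} unless $d_w=0$ there, or it is central and $d_w=1$ there. Following Woo, we say $w$ is {\bf defined by pseudo-inclusions} if it has no bad box. Finally, $w$ is {\bf narrow} if $d_w(a,a)\leq\kappa$ for some integer $a$.

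\begin{theorem*}
Let $w\in\tS_n$ with $n\geq3$, or let $w\in\tC_n$ with $n\geq 2$. The following are equivalent.
\begin{enumerate}
\item The equality $c(w)=s(w)$ holds.
\item Every $u\leq w$ is joined to $w$ by a directed path in the Bruhat graph whose edges are labelled by linearly independent roots.
\item The element $w$ is narrow and defined by pseudo-inclusions.
\item The element $w$ is narrow and satisfies the relaxed right hull condition.
\item The element $w$ is narrow, and its flattening to any $\min(n,6)$ orbits of $G$ is Hultman.
\end{enumerate}
In type A, these hold if and only if $w$ is narrow and avoids $4231$, $35142$, $42513$, and $351624$.
\end{theorem*}

The remaining terms are defined in Section~\ref{sect:prelim}. The group $B_n$ is the parabolic subgroup of $\tC_n$ on which $d_w(n,n)=0$. Its elements are all narrow, so (1)--(4) specialize to Woo's first four conditions. His fifth condition has no affine analogue: Theorem~\ref{thm:nolist} gives non-Hultman elements of arbitrarily large rank all of whose proper Billey--Postnikov patterns are Hultman.

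The equivalence of (1) and (2) holds in every Coxeter group, by the arguments of~\cite{HLSS,Hult}. To deduce (2) from (3) we adapt the cycle arguments of Hultman and Woo, using narrowness to control infinite cycles.

Most of the work lies in deducing (3) from (1). For $B_n$, Woo reduces this step to a finite computation. Here even the groups of smallest rank are infinite, and narrowness cannot be detected in bounded rank. We first prove narrowness by constructing $u\leq w$ for which $w^{-1}u$ has too many infinite cycles. We then exclude small bad boxes using a rigidity property of the upper intervals of a Hultman element. Together these steps show that $w$ is glued from elements of finite groups, to which we apply the theorems of~\cite{HLSS,GR,Woo}. Thus Woo's theorem is an input to our proof.

We do not classify the Hultman elements of the other affine types, or of Coxeter groups in general. The results of Section~\ref{sect:general} apply to all of these groups and may be a useful starting point.

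Section~\ref{sect:prelim} contains preliminaries, Section~\ref{sect:proof} proves the Main Theorem, and Section~\ref{sect:patterns} concerns pattern avoidance.

\section{Preliminaries}
\label{sect:prelim}

\subsection{Inversion arrangements for arbitrary Coxeter groups}
\label{sect:general}

Let $(W,S)$ be a Coxeter group with $S$ finite; our general reference is~\cite{BB}. Enlarge the geometric representation to a finite dimensional space $V$ on which the invariant form is nondegenerate. A root $\gamma$ gives an orthogonal reflection $t_\gamma$ of $V$, and
$$\mathcal{A}_w=\{\gamma^\perp\mid\gamma\in\Inv(w)\},\qquad \Inv(w):=\{\gamma>0\mid w\gamma<0\}.$$
Both $c$ and $s$ are invariant under $w\mapsto w^{-1}$. For $g\in W$, let $M(g):=(g-1)V$, the orthogonal complement of the fixed space of $g$. The following standard facts replace Carter's lemma~\cite{Carter}.

\begin{lemma}
\label{lem:carter}
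\begin{enumerate}
\item The space $M(t_{\gamma_1}\cdots t_{\gamma_k})$ lies in the span of the $\gamma_i$, with equality if they are linearly independent.
\item If a root $\gamma$ lies in $M(g)$, then $M(t_\gamma g)$ and $M(gt_\gamma)$ are hyperplanes in $M(g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\theta-t_{\gamma_1}\cdots t_{\gamma_k}\theta=\sum c_i\gamma_i$, where $c_i$ is a nonzero multiple of $\langle t_{\gamma_{i+1}}\cdots t_{\gamma_k}\theta,\gamma_i\rangle$. If the $\gamma_i$ are independent and $\theta$ is fixed, then every $c_i$ vanishes, so $\theta$ is orthogonal to $\gamma_k,\ldots,\gamma_1$ in turn. This proves (1). For (2), write $\gamma=g\theta-\theta$. As $g$ is orthogonal, $t_\gamma\theta=g\theta$, so $t_\gamma g$ fixes $\theta$ as well as every vector fixed by $g$. Also $M(g)\subseteq M(t_\gamma g)+\mathbb{R}\gamma$. Taking inverses gives the claim for $gt_\gamma$.
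\end{proof}

The {\bf Bruhat graph} has an edge $y\to yt_\gamma$ whenever $\gamma$ and $y\gamma$ are positive. We call $\gamma$ its {\bf label} and $y\gamma$ its {\bf direction}. Let $\ell_D(u,w)$ be the directed distance from $u$ to $w$. By Lemma~\ref{lem:carter}, $\ell_D(u,w)\geq\dim M(w^{-1}u)$, with equality exactly when some directed path has independent labels.

For finite $W$, the next theorem is in~\cite{HLSS,Hult}. We check that the proof given there does not need finiteness.

\begin{theorem}
\label{thm:hultman}
For every $w\in W$ we have $c(w)\leq s(w)$, with equality if and only if $\ell_D(u,w)=\dim M(w^{-1}u)$ for all $u\leq w$.
\end{theorem}

\begin{proof}
Fix a reduced word for $w$. We first recall that $\ell_D(u,w)$ is the least number of letters whose deletion gives a word for $u$ (see~\cite{Dyer}). One inequality is the strong exchange property. For the other, suppose that $k$ deletions give $u$, write $w=w'r$ with $r$ the last letter, and use induction on length. If $r$ is deleted, append $w'\to w$ to a path from $u$ to $w'$. Otherwise take a path of length at most $k$ from $ur$ to $w'$. Right multiplication by $r$ preserves all edges except those of the form $y\to yr$, so we are done if the path has no such edge. If it has one, multiply the part before the first such edge by $r$ to get from $u$ to $yr$, follow the old path to $w'$, and finish with $w'\to w$.

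List $\Inv(w)$ as $\gamma_1,\ldots,\gamma_\ell$, so that deleting the letters in $E=\{i_1<\cdots<i_k\}$ gives $\psi(E):=wt_{\gamma_{i_1}}\cdots t_{\gamma_{i_k}}$. Call $E$ an {\bf NBC set} if, for each $j$, no $\gamma_i$ with $i>i_j$ lies in the span of $\gamma_{i_1},\ldots,\gamma_{i_j}$. These are the sets with no broken circuit, so there are $c(w)$ of them (see~\cite[Section 2]{Hult}). The largest element of an NBC set $E$ is the largest $i$ with $\gamma_i\in M(w^{-1}\psi(E))$. Hence $\psi$ is injective on NBC sets, and $c(w)\leq s(w)$. If $\psi$ maps them onto $[\id,w]$, the distance condition follows from the first paragraph.

Conversely, assume the distance condition and let $u<w$. Let $i$ be largest with $\gamma_i\in M:=M(w^{-1}u)$. We can obtain $u$ by $\dim M$ deletions. The corresponding roots span $M$, so no letter after the $i$th is deleted. Hence $ut_{\gamma_i}$ is also given by a subword. By Lemma~\ref{lem:carter} and induction on $\dim M$, we have $ut_{\gamma_i}=\psi(E)$ for an NBC set $E$ whose roots span a complement to $\gamma_i$ in $M$. Then $E\cup\{i\}$ is an NBC set with image $u$.
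\end{proof}

\begin{corollary}
\label{cor:path}
If $w$ is Hultman and $u\leq w$, then the labels of a shortest directed path from $u$ to $w$ form a basis of $M(w^{-1}u)$, and its directions form a basis of $M(uw^{-1})$. In particular, the labels are orthogonal to every vector fixed by $w^{-1}u$.
\end{corollary}

A function $F:[z,w]\to V$ is a {\bf section} if, for each edge $y\to y'$ in $[z,w]$, the difference $F(y')-F(y)$ is a multiple of the direction of the edge. The sections $y\mapsto y\lambda+\xi$ with $\lambda,\xi\in V$ are {\bf global}. Sections of this kind, and their propagation through intervals of length two, appear in work on the linear term of Kazhdan--Lusztig polynomials~\cite{Pat,BGL}. We need the following rigidity property.

\begin{proposition}
\label{prop:sections}
If $w$ is Hultman and $z\leq w$, then every section on $[z,w]$ is global.
\end{proposition}

\begin{proof}
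A section vanishing at two neighbors of $y$ vanishes at $y$, since the two directions are independent. Any two maximal chains of $[z,w]$ are connected by changing one element at a time, by shellability~\cite[Section 2.7]{BB}. So a section vanishing on a maximal chain is zero. Since intervals of length two have four elements, a section vanishing at $z$ and at all atoms of $[z,w]$ is also zero.

Let $F$ be a section, and use induction on the length of the interval, the case $z=w$ being trivial. For each atom $z'$, we can subtract a global section from $F$ to get a section $F'$ vanishing on $[z',w]$. If $F'(z)=0$, then $F'=0$ and we are done. Otherwise $F'(z)-F'(w)$ is a nonzero multiple of the direction of $z\to z'$, and it lies in $M(zw^{-1})$ by Corollary~\ref{cor:path}. By Lemma~\ref{lem:carter} and Theorem~\ref{thm:hultman}, the edge $z\to z'$ then begins a shortest path to $w$.

We may therefore assume that every atom lies on a shortest path. Since $F(z)-F(w)\in M(zw^{-1})=(z-w)V$, we may subtract a global section so that $F(z)=F(w)=0$. The directions along a shortest path are independent, so $F$ vanishes along every such path. Thus $F$ vanishes at all atoms, and $F=0$.
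\end{proof}

\subsection{Conventions for affine types A and C}

From now on $W$ is one of the groups in the Main Theorem. {\bf Periodic} means invariant under translation by $N$. For $a\in\Z$, let $s_a\in W$ exchange $a-\hf$ with $a+\hf$, and likewise all $G$-images of this pair. These are the simple reflections, and $s_a$ depends only on the orbit $Ga$.

We take $V$ to be the orthogonal sum of a Euclidean space with orthonormal basis $\{e_x\mid x\in\I,\ 0<x<n\}$ and a hyperbolic plane containing an isotropic vector $\delta\neq0$. Define $e_x$ for all $x\in\I$ by $e_{x+N}=e_x+\delta$ and, in type C, $e_{-x}=-e_x$. Up to scaling, the positive roots are the $e_x-e_{x'}$ with $x<x'$ and $x\not\equiv x'\pmod N$. The corresponding reflection exchanges $\sigma x$ and $\sigma x'$ for all $\sigma\in G$, and $we_x=e_{w(x)}$. The simple root of $s_a$ is $\alpha_a:=e_{a-1/2}-e_{a+1/2}$.

A vector $\theta\in V$ gives a function $\theta(x):=\langle\theta,e_x\rangle$ on $\I$. The difference $\theta(x+N)-\theta(x)$ is a constant, the {\bf level} of $\theta$. Every function with this property (and odd, in type C) comes from a vector. The nonempty sets $\{x\mid\theta(x)=r\}$ are the {\bf fibers} of $\theta$. They are finite if the level is nonzero and periodic otherwise.

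If $g\in W$ preserves a periodic set $O$, its {\bf flux} on $O$ is
$$\phi_g(O):=\frac1N\sum_{x\in O,\ 0<x<N}(g(x)-x).$$
This is the net number of points of $O$ that $g$ carries upward past any given integer. It is additive in $g$, so it vanishes for reflections.

\begin{lemma}
\label{lem:flux}
Suppose $\theta$ has level zero and $g$ preserves its fibers $O_r=\theta^{-1}(r)$. Then $g\theta=\theta$ if and only if $\sum_r r\,\phi_g(O_r)=0$.
\end{lemma}

\begin{proof}
We have $g\theta-\theta=\sum_{0<x<n}\theta(x)(e_{g(x)}-e_x)$. This vector is orthogonal to every $e_x$, so it is a multiple of $\delta$. The linear map $e_x\mapsto x$ sends $\delta$ to $N$ and sends $g\theta-\theta$ to $n\sum_r r\,\phi_g(O_r)$.
\end{proof}

Let $O\subseteq\I$ be a union of $m$ orbits of $G$. Identify $O$ and $w(O)$ with $\I$ by increasing bijections, chosen to be odd in type C and to give total displacement zero in type A. Then $w|_O$ becomes an element $\bar w$ of $\tS_m$ or $\tC_m$, the {\bf flattening} of $w$ to $O$. The following is proved as in the finite case~\cite{Slo,Woo}.

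\begin{lemma}
\label{lem:flatten}
A flattening of a Hultman element is Hultman.
\end{lemma}

\begin{proof}
Given $\bar u\leq\bar w$, lift a directed path to obtain $u\leq w$. Then $M(w^{-1}u)$ lies in the span of the $e_x$ with $x\in O$. The path given by Corollary~\ref{cor:path} therefore only exchanges points of $O$. It flattens to a directed path from $\bar u$ to $\bar w$ with independent labels.
\end{proof}

\subsection{Bruhat order and essential boxes}

We refer to the points $x\in\I$ as {\bf entries} of $w$, with {\bf value} $w(x)$. A box $(a,b)$ divides the entries into $U=U_w(a,b)$, $D=D_w(a,b)$, and
$$L:=\{x<a\mid w(x)<b\},\qquad H:=\{x>a\mid w(x)>b\}.$$
We have $\#U-\#D=a-b$, so $h_w=2d_w+|a-b|$. The function $h_w$ is invariant under the diagonal action of $G$ on boxes, whose reflections exchange $U$ with $D$ and $L$ with $H$. The number $h_w(a,b)$ is unchanged if $w$ is multiplied on the right by $s_j\neq s_a$ or on the left by $s_j\neq s_b$.

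The {\bf rank criterion} says that $u\leq w$ if and only if $h_u\leq h_w$ at every box. It holds in $S_m$, $B_m$, $\tS_m$, and $\tC_m$~\cite[Theorem 2.1.5 and Sections 8.1, 8.3, 8.4]{BB}, including $\tC_1=\tS_2$. (The models in~\cite{BB} may have additional points fixed by the whole group, which do not affect the criterion.)

Moving to a neighboring box adds one entry to $U\cup D$ or removes one. Hence $(a,b)$ is essential exactly when its {\bf border entries} satisfy
$$a-\hf,\ w^{-1}(b-\hf)\in L\qquad\text{and}\qquad a+\hf,\ w^{-1}(b+\hf)\in H.$$
This is the coessential set of~\cite{Woo}, which goes back to Fulton~\cite{Ful}. From any box we can {\bf descend} to an essential box, only removing entries from $U$ and $D$ along the way.

These definitions also apply to $S_m$, which has no central box, and to $B_m\subseteq S_{2m}$, which has one. The finite theorems we use are as follows.

\begin{theorem}[\cite{HLSS,GR} for $S_m$, \cite{Woo} for $B_m$]
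\label{thm:finite}
An element of $S_m$ or $B_m$ is Hultman if and only if it has no bad box.
\end{theorem}

The {\bf right hull} of $w$ is the set of $(x,y)\in\I^2$ such that $w(x_1)\geq y\geq w(x_2)$ for some $x_1\leq x\leq x_2$. Consider the permutations $v$ of $\I$ that differ from $w$ at finitely many entries, have their graph in the right hull of $w$, and satisfy $h_v\leq2$ at each central box where $h_w=2$. We say $w$ satisfies the {\bf relaxed right hull condition} if $h_v\leq h_w$ for all such $v$.

\begin{example}
The element $w=s_1s_0s_2s_1\in\tC_2$ has $w(\hf)=\frac72$ and $w(\frac32)=-\frac32$. Its essential boxes with $d_w>0$ are the central ones, where $d_w=1$. It is narrow and defined by pseudo-inclusions, and $c(w)=s(w)=14$. The element $w=s_1s_2s_0s_1s_2\in\tS_3$ is narrow, but $(0,0)$ is a bad box. Here $c(w)=20$ and $s(w)=22$.
\end{example}

\begin{lemma}
\label{lem:small}
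Let $y\in W$.
\begin{enumerate}
\item We have $d_y(a,b)\geq1$ if and only if $y\geq s_b\cdots s_a$, where the indices run through consecutive integers.
\item In type C, if $a$ is not a mirror, then $d_y(a,a)\geq2$ if and only if $y\geq s_as_{a-1}s_{a+1}s_a$.
\item In type C, if $d_y(0,0)\leq1$, then $s_0$ occurs at most once in a reduced word for $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
The displayed elements have $d(a,b)\geq1$ and $d(a,a)=2$ respectively, which gives the ``if'' statements. If $d_y(a,b)\geq1$, following an entry that passes from one side of $a$ to the far side of $b$ through a reduced word produces the subword in (1). If $y\not\geq s_as_{a-1}s_{a+1}s_a$, then the factor of a reduced word running from the first $s_a$ to the last omits $s_j$ for some $j=a\pm1$. This factor has $h(j,j)=0$, so it has $h(a,a)\leq2$, and so does $y$. Finally, two occurrences of $s_0$ give $y\geq s_0s_1s_0$, and the latter element has $d(0,0)=2$.
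\end{proof}

\section{Proof of Main Theorem}
\label{sect:proof}

We first assemble the proof from the propositions that follow.

\begin{proof}[Proof of the Main Theorem]
Theorem~\ref{thm:hultman} shows that (1) and (2) are equivalent, and Proposition~\ref{prop:hull} shows that (3) and (4) are. By Proposition~\ref{prop:sufficient}, (3) implies (2). By Propositions~\ref{prop:narrow} and~\ref{prop:necessary}, (1) implies (3).

Proposition~\ref{prop:narrow} and Lemma~\ref{lem:flatten} show that (1) implies (5). Suppose $w$ has a bad box. Choose its border entries together with one entry each of $U$ and $D$, or with two entries of $U$ if the box is central. Flatten to $\min(n,6)$ orbits containing these entries. The box remains essential. It is central exactly when one reflection in $G$ exchanges both $a\pm\hf$ and $b\pm\hf$, and flattening does not change this. So the flattening has a bad box and is not Hultman. Thus (5) implies (3).

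The statement about patterns in type A follows from Proposition~\ref{prop:classical}.
\end{proof}

\subsection{The right hull condition and pseudo-inclusions}

We use a version of Fulton's lemma~\cite{Ful} on essential sets.

\begin{lemma}
\label{lem:fulton}
Let $w\in W$, and let $v$ be a permutation of $\I$ with $v(x)-x$ bounded and $\#U_v(a,b)-\#D_v(a,b)=a-b$. If $h_v\leq h_w$ at the essential boxes of $w$, then $h_v\leq h_w$ everywhere.
\end{lemma}

\begin{proof}
The function $h_v-h_w$ is bounded. Among the boxes where it is largest, choose one minimizing $h_w$. A neighbor with smaller $h_w$ would also maximize $h_v-h_w$, so this box is essential.
\end{proof}

\begin{proposition}
\label{prop:hull}
An element $w\in W$ is defined by pseudo-inclusions if and only if it satisfies the relaxed right hull condition.
\end{proposition}

\begin{proof}
If the graph of $v$ lies in the right hull of $w$, then $U_v$ is empty wherever $U_w$ is, and likewise for $D$. So Lemma~\ref{lem:fulton} gives one direction.

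Conversely, let $(a,b)$ be bad. Starting from $w$, exchange the values of the two border entries in $L$ (if they are distinct), and do the same in $H$. These steps undo inversions and give $a\pm\hf$ the value $b\pm\hf$. Now exchange the values of $a-\hf$ and $a+\hf$ to get $v$. Since $U$ and $D$ are nonempty, the graph of $v$ lies in the right hull. We have $h_v\leq h_w$ except at $(a,b)$, where $h_v=h_w+2$. So the condition fails.
\end{proof}

\subsection{Narrow elements defined by pseudo-inclusions are Hultman}

\begin{proposition}
\label{prop:sufficient}
Let $w$ be defined by pseudo-inclusions, and let $u\leq w$. If $w$ is narrow, or if $w^{-1}u$ fixes a vector of nonzero level, then $\ell_D(u,w)=\dim M(w^{-1}u)$.
\end{proposition}

\begin{proof}
Let $g=w^{-1}u\neq\id$. By Lemma~\ref{lem:carter} and induction, it is enough to find a root $\gamma\in M(g)$ with $u<ut_\gamma\leq w$. Choose $\theta$ generic in the fixed space of $g$, so that every root orthogonal to $\theta$ lies in $M(g)$, and with nonzero level if possible. For a fiber $O$ of $\theta$ we have $u(O)=w(O)$. At any box, put
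$$\Delta^U_O:=\#(U_u\cap O)-\#(U_w\cap O),$$
and define $\Delta^D_O$ similarly. Then $\Delta^U_O-\Delta^D_O$ is zero if $O$ is finite and is $\phi_g(O)$ if $O$ is periodic.

We claim that this difference always vanishes. We may assume $\theta$ has level zero, so $w$ is narrow. Descend from a box $(a,a)$ with $d_w\leq\kappa$. The essential box we reach is not bad, so $h_w\leq\kappa$ there. At this box $\#U_u+\#D_w\leq\kappa$, so the positive fluxes of the fibers add up to at most $\kappa$. Suppose some flux is nonzero. In type A the fluxes add up to zero, so the nonzero ones are $1$ and $-1$. This contradicts Lemma~\ref{lem:flux}. In type C we have $\phi_g(O_{-r})=-\phi_g(O_r)$, so the sum of $r\,\phi_g(O_r)$ over the fibers of positive flux vanishes, and these fibers have $r\neq0$. There must then be two of them, each of flux $1$, with opposite values of $r$. This is impossible, and the claim follows.

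Next we show that $\Delta^U_O\leq0$ at every box. By Lemma~\ref{lem:fulton}, applied to the permutation equal to $u$ on $O$ and to $w$ elsewhere, we need only consider essential boxes. If $d_w=0$, then $U_u=U_w=\emptyset$ or $D_u=D_w=\emptyset$, so $\Delta^U_O=0$. Otherwise the box is central, fixed by a reflection $\sigma\in G$, with $U_w=\{x\}$ and $D_w=\{\sigma x\}$. Suppose $\Delta_O^U>0$. Then $U_u=\{x'\}$ with $x'\in O$ and $x\notin O$. The claim, applied to $O$ and to the fiber of $x$, gives $\theta(\sigma x')=\theta(x')$ and $\theta(\sigma x)=\theta(x)$. But $\theta(y)+\theta(\sigma y)$ does not depend on $y$. Hence $\theta(x)=\theta(x')$, a contradiction.

Now choose a fiber $O$ on which $u\neq w$. Its stabilizer in $G$ is trivial, of order two, the group of translations, or infinite dihedral. Accordingly $u|_O$ and $w|_O$ flatten to elements $\bar u$ and $\bar w$ of $S_m$, $B_m$, $\tS_m$, or $\tC_m$. (In the third case, the same identifications serve for both because the flux is zero.) By the rank criterion $\bar u<\bar w$, so $\bar u<\bar u\bar t\leq\bar w$ for some reflection $\bar t$. The corresponding reflection $t_\gamma\in W$ has $\gamma\perp\theta$ and $u<ut_\gamma$. It only affects the $G$-images of $O$. Adding the rank inequalities over all fibers gives $ut_\gamma\leq w$.
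\end{proof}

\subsection{Hultman elements are narrow}

The {\bf arc} of an entry $x$ is the closed interval between $x$ and $w(x)$. The entry is {\bf rising} if $w(x)\geq x$ and {\bf falling} if $w(x)\leq x$. Each integer $a$ lies in $d_w(a,a)$ rising arcs and equally many falling arcs.

For $g\in W$, put $X^+:=\{x\mid g(x)<x\}$ and $X^-:=\{x\mid g(x)>x\}$. We call $g$ a {\bf threading} of $w$ if $X^+$ consists of rising entries, $X^-$ consists of falling entries, and each is the union of exactly $\kappa+1$ orbits of $g$, called {\bf threads}. The {\bf gap} at $x\in X^+$ is the set of integers $a$ with $w(g(x))<a<x$. The gap at $x\in X^-$ is the set of integers $a$ with $x<a<w(g(x))$. A threading is {\bf admissible} if the gaps of each of $X^+$ and $X^-$ are pairwise disjoint, and each gap lies in a single arc of the other set.

\begin{lemma}
\label{lem:thread}
If $w$ has an admissible threading with a periodic thread, then $w$ is not Hultman.
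\end{lemma}

\begin{proof}
Remove from each thread the entries whose arcs lie in another arc of the same thread, and let $g$ skip over them. The gap at each remaining entry can only shrink, so the threading stays admissible. Now $w$ is increasing on each thread.

We claim that $u:=wg\leq w$. Let $a\leq b$ and $Y=U_w(a,b)\cap X^+$. Since $u(x)<w(x)$ on $X^+$, the set $U_u(a,b)\cap X^+$ lies in $Y$. It omits the least element of $Y$ when $Y\neq\emptyset$. An entry of $X^-$ lies in $U_u(a,b)$ only if its gap contains $a$ and $b$. By admissibility there is at most one such entry, and none if $Y=\emptyset$. Hence $\#U_u(a,b)\leq\#U_w(a,b)$. The same argument with $D$ handles $a\geq b$.

Define $\theta$ of level zero to be $\kappa$ on the periodic thread $O$ and $-1$ on the other $\kappa$ threads on the same side. Extend it to be odd in type C, and let it be zero elsewhere. Then $O$ is a fiber of $\theta$, and $g\theta=\theta$ by Lemma~\ref{lem:flux}. If $w$ were Hultman, Corollary~\ref{cor:path} would make $g$ a product of reflections preserving $O$. This is impossible, since $\phi_g(O)=\pm1$.
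\end{proof}

\begin{corollary}
\label{cor:displacement}
Suppose $w\in\tC_n$ is Hultman and $d_w(a,a)\geq2$ for all $a$. Then $|w(x)-x|\leq2N-2$ for all $x$.
\end{corollary}

\begin{proof}
Suppose $w(x)-x\geq2N-1$. Choose a rising entry $x'\notin Gx$. If $w(x)-x=2N-1$, then only one arc from $x+N\Z$ contains $x-\hf$, and we choose $x'$ so that its arc contains $x-\hf$. Let $g\in W$ act as translation by $-2N$ on $x+N\Z$, as translation by $-N$ on $x'+N\Z$, and trivially outside $Gx\cup Gx'$. The gap at $x$ is empty or $\{x-\hf\}$. The gap at $x'$ has at most $N$ elements and meets no translate of the arc of $x'$. So the gaps of $X^+$ are disjoint. Any $N$ consecutive integers lie in one arc from $-x+N\Z$. Thus $g$ is admissible, contradicting Lemma~\ref{lem:thread}.
\end{proof}

\begin{proposition}
\label{prop:narrow}
Every Hultman element of $W$ is narrow.
\end{proposition}

\begin{proof}
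Suppose $w$ is Hultman and every integer lies in at least $k:=\kappa+1$ rising arcs. We first construct a threading whose gaps are empty.

Regard the rising arcs as intervals of integers. Shorten them periodically, one integer at a time, until some integer $a$ lies in exactly $k$ of them. Give these $k$ intervals different colors and move to the right. Whenever a colored interval ends, pass its color to an uncolored interval containing the next integer. At $a+N$, the colored intervals are the translates of those at $a$, so we can repeat our choices periodically in both directions. Returning to the unshortened arcs, we have $k$ disjoint families, permuted by translation, each covering $\Z$. In each family keep the arcs that are maximal under inclusion, and let $g$ send each entry to its predecessor. Treat the falling arcs similarly in type A, and take mirror images in type C.

By Lemma~\ref{lem:thread}, no thread of $g$ is periodic. Since $k\leq3$, translation permutes the threads on each side cyclically. So $g$ acts on each of $X^+$ and $X^-$ modulo $N$ as a single cycle.

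Let $x<x'$ be consecutive elements of $X^+$ on different threads. Their {\bf splice} is the set $\Gamma$ of integers $j$ with $w(g(x))<j<x'$. It lies between $x$ and $x'$. Suppose $X^+$ has at least two classes modulo $N$, so that $x\not\equiv x'$. Since $g(x')<x$, exchanging the values $g(x)$ and $g(x')$ equivariantly gives a new threading, whose only possible nonempty gaps are the $G$-images of $\Gamma$. The cycle modulo $N$ splits into two cycles of negative flux, with total flux $-k\geq-3$. One has flux $-1$ and so is a periodic thread. By Lemma~\ref{lem:thread}, $\Gamma$ lies in no arc of $X^-$. The same holds with the two sides exchanged.

Suppose both sides have at least two classes. Take a splice $\Gamma$ of least size, say on the side $X^+$. Each thread of $X^-$ has an arc containing $\min\Gamma$, and this arc does not contain $\max\Gamma$. So each thread of $X^-$ has an entry between $\min\Gamma$ and $\max\Gamma$. This gives a smaller splice, a contradiction.

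Hence one side, say $X^+$, is a single class, and $w(x)-x\geq kN$ on it. In type C this contradicts Corollary~\ref{cor:displacement}. In type A, any $N$ consecutive integers lie in an arc of $X^+$. By the discussion of splices, $X^-$ is then also a single class, and any $N$ consecutive integers lie in one of its arcs. Since $n\geq3$, there is a third class $Z$, which by symmetry we may take to be rising. Redefine $g$ to be translation by $-N$ on $X^+\cup Z$. This is an admissible threading with a periodic thread, again a contradiction.
\end{proof}

\subsection{Small essential boxes}

\begin{lemma}
\label{lem:test}
Let $w$ be Hultman, and let $(a,b)$ be essential with $d_w(a,b)\geq1$. Suppose there is $z\in W$ such that $h_y(a,b)\geq h_w(a,b)$ if and only if $y\geq z$. Put $f:=\sum_{x\in U_z(a,b)}e_{z(x)}$. Then $zs_{a\pm1}\leq w$ and $s_{b\pm1}z\leq w$. Moreover, there is $\lambda\in V$ such that
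\begin{align*}
\langle\lambda,\alpha_j\rangle&=0&&\text{whenever $s_j\neq s_a$ and $zs_j\leq w$,}\\
\langle\lambda,z^{-1}\alpha_j\rangle&=\langle f,\alpha_j\rangle&&\text{whenever $s_j\neq s_b$ and $s_jz\leq w$.}
\end{align*}
\end{lemma}

\begin{proof}
Let $y$ be the shortest element of $w\langle S\setminus\{s_{a+1}\}\rangle$. Then $h_y(a+1,b)=h_w(a,b)+1$, so $y\geq z$. In particular $y\neq\id$, so $ys_{a+1}<y$. The lifting property gives $zs_{a+1}\leq y\leq w$. The other three inequalities are similar.

The number $h_y(a,b)$ is constant for $y\in[z,w]$. Define $F(y):=\sum_{x\in U_y(a,b)}e_{y(x)}$. An edge of the Bruhat graph is a product of disjoint exchanges of values, none of which decreases $\#U$. Inside $[z,w]$, each exchange therefore preserves the set of values on $U$ or replaces one of the two exchanged values by the other. So $F$ is a section, and $F(y)=y\lambda+\xi$ by Proposition~\ref{prop:sections}. Under the respective hypotheses, $zs_j$ and $s_jz$ lie in $[z,w]$, with $F(zs_j)=f$ and $F(s_jz)=s_jf$. Comparing with $F(z)=f$ gives the two equations.
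\end{proof}

\begin{lemma}
\label{lem:three}
Let $w$ be Hultman, and let $(a,b)$ be essential, where $a$ is not a mirror.
\begin{enumerate}
\item We have $(\#U,\#D)\neq(1,1)$.
\item Suppose we are in type C and $d_w(a',b')\geq1$ whenever $|a'-b'|\leq2$. Then $(\#U,\#D)\neq(1,2)$. If $a+1$ is not a mirror, then also $(\#U,\#D)\neq(2,2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each of the three cases, Lemma~\ref{lem:small} provides the element $z$ required by Lemma~\ref{lem:test}. Choose indices $i$ and $j$ as follows, except that in the last row we take $i=a-1$ if $a-1$ is a mirror.
$$\begin{array}{c|c|c|c|c|c}
(\#U,\#D)&b&z&f&i&j\\ \hline
(1,1)&a&s_a&e_{a+1/2}&a-1&a+1\\
(1,2)&a+1&s_{a+1}s_a&e_{a+3/2}&a-1&a+2\\
(2,2)&a&s_as_{a-1}s_{a+1}s_a&e_{a+1/2}+e_{a+3/2}&a-2&a+2
\end{array}$$
Note that $s_i,s_j\neq s_b$. We claim that $s_iz,s_jz\leq w$, and that $zs_l\leq w$ whenever $i\leq l\leq j$ and $s_l\neq s_a$.

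Lemma~\ref{lem:test} covers the first row. In the other rows it leaves only products with a letter $s_l$ that does not occur in $z$. The function $d_{zs_l}$ agrees with $d_z$ unless the first coordinate is in $Gl$. Also $d_{zs_l}(l,b')$ is $1$ for $z(l-\hf)<b'<z(l+\hf)$ and $0$ otherwise. In each of our cases $z^{\pm1}$ moves $l\pm\hf$ by at most $2$, so these $b'$ satisfy $|l-b'|\leq2$. The rank criterion gives $zs_l\leq w$, and the argument for $s_lz$ is the same.

Thus $\lambda$ is orthogonal to each of $\alpha_i,\ldots,\alpha_j$ other than $\alpha_a$. The roots $z^{-1}\alpha_i$ and $z^{-1}\alpha_j$ lie in the span of $\alpha_i,\ldots,\alpha_j$. The first involves $\alpha_a$, because $z^{-1}(i-\hf)<a<z^{-1}(i+\hf)$. From the table, $\langle f,\alpha_i\rangle=0$ and $\langle f,\alpha_j\rangle\neq0$. The former forces $\langle\lambda,\alpha_a\rangle=0$. Then $\langle\lambda,z^{-1}\alpha_j\rangle=0$, contradicting the latter.
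\end{proof}

Two kinds of boxes with $\#U=\#D=2$ need separate arguments.

\begin{lemma}
\label{lem:central}
Suppose $w\in\tC_n$ is Hultman and $d_w(a,a)\geq2$ for all $a$. Then no central box with $d_w=2$ is essential. If $n=2$, then no box $(a,a)$ with $d_w=2$ is essential.
\end{lemma}

\begin{proof}
Throughout, Corollary~\ref{cor:displacement} bounds $|w(x)-x|$ by $2N-2$.

First let $n=2$, and suppose $(1,1)$ is essential with $d_w=2$. The bound and the conditions on border entries leave $w(\hf)\in\{\hf,-\hf,-\frac52,-\frac92\}$ and $w(\frac32)\in\{\frac32,\frac52,\frac92,\frac{13}2\}$. The number $h_w(1,1)=4$ is the total number of odd integers in the arcs of $\hf$ and $\frac32$. Hence $w(\hf)=-\frac92$ and $w(\frac32)=\frac{13}2$. Let $g$ be translation by $-4$ on $-\hf+4\Z$ and by $-8$ on $\frac32+4\Z$. The nonempty gaps of $X^+$ are the translates of $\{-1,0,1\}$, which lies in the arc of $\frac52\in X^-$. This contradicts Lemma~\ref{lem:thread}.

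Now consider an essential central box with $d_w=2$. By the symmetry of the Coxeter diagram we may take it to be $(0,0)$. Let $U=\{x_1<x_2\}$, so that $D=\{-x_1,-x_2\}$. Let $p=w^{-1}(-\hf)$ and $q=-\hf$ be the border entries in $L$. We look for $\theta$ with
\begin{equation}
\label{eq:theta}
\theta(p)=\theta(q)=0,\qquad\theta(x_1)=-\theta(x_2)\neq0.
\end{equation}

No translate of $p$ lies in $D$, and no translate of $q$ lies in $U$. The displacement bound then shows that $p\in Gx_i$ only if $x_i=p+N$, and that $q\in Gx_i$ only if $x_i=\hf-N$. These cannot hold for the same $i$, as that would give $w(x_i)-x_i=2N-1$. If $Gx_1=Gx_2$, then $x_2=x_1+N$, since $(x_1,-x_2)$ is an inversion and $\#U=2$. This orbit then contains neither $p$ nor $q$.

Suppose that $p=q$ or $Gp\neq Gq$. Take $\theta$ of level $1$ with $\theta(p)=\theta(q)=0$, so that $\theta(p+N)=1$ and $\theta(\hf-N)=-1$. If $Gx_1\neq Gx_2$, the preceding paragraph lets us arrange $\theta(x_1)=-\theta(x_2)=\pm1$. If $x_2=x_1+N$, take $\theta(x_1)=-\hf$.

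Suppose instead that $p\neq q$ lie in one orbit, which therefore contains neither $x_i$. If $Gx_1\neq Gx_2$, we can solve~\eqref{eq:theta} at level zero. If $x_2=x_1+N$, flatten to $Gq\cup Gx_1$ to get a Hultman element $\bar w\in\tC_2$. It has $\bar w(\hf)\geq\frac72$, so the arc of $\hf$ contains $1$, $2$, and $3$. The image of $x_1$ is at most $-\frac{11}2$ and has value at least $\frac32$. The translates of its arc cover $\Z$ and cover $0$ twice. So $d_{\bar w}(a,a)\geq2$ for all $a$, while some entry moves by at least $7$. This contradicts Corollary~\ref{cor:displacement}.

We may therefore assume~\eqref{eq:theta}. Starting from $w$, undo the inversion $(x_1,-x_2)$ by a reflection. Continue to undo inversions within fibers of $\theta$, until we reach $y\leq w$ that is increasing on every fiber. Then $d_y(0,0)<2$. Let $O$ be the fiber over $0$. Both $O$ and $y(O)=w(O)$ are symmetric about $0$ and contain $\pm\hf$, so $y$ fixes $\pm\hf$. Put $u=ys_0$. Then $d_u=d_y$ except on the orbit of $(0,0)$, where $d_u=d_y+1$. Hence $u\leq w$, and $w^{-1}u$ fixes $\theta$.

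By Corollary~\ref{cor:path}, some directed path from $u$ to $w$ only creates inversions within fibers of $\theta$. Along it, the number of entries of $O$ in $U(0,0)$ cannot decrease. But this number is $1$ for $u$ and $0$ for $w$.
\end{proof}

\begin{proposition}
\label{prop:cut}
Let $w$ be Hultman. In type A, we have $d_w(a,b)=0$ for some box with $|a-b|=1$. In type C, either $d_w\leq1$ at some central box, or $d_w$ vanishes at $(i+1,i-1)$ or $(i-1,i+1)$ for some $i$ with $0<i<n$.
\end{proposition}

\begin{proof}
Suppose not. If $a$ is not a mirror, then $d_w\geq1$ at all four neighbors of $(a,a)$. If $d_w(a,a)\leq1$, then $(a,a)$ is essential with $\#U=\#D=1$, contrary to Lemma~\ref{lem:three}. So $d_w(a,a)\geq2$ for every $a$. In type A this contradicts Proposition~\ref{prop:narrow}.

In type C, Lemma~\ref{lem:small} gives $w\geq s_1s_0s_1$ and $w\geq s_{n-1}s_ns_{n-1}$. It follows that $d_w(a,b)\geq1$ whenever $|a-b|\leq2$. By Proposition~\ref{prop:narrow}, we can descend to an essential box $(a,b)$ with $\#U,\#D\leq2$. The pair $(\#U,\#D)$ must be $(1,2)$, $(2,1)$, or $(2,2)$.

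In the first two cases, we replace $w$ by $w^{-1}$ if necessary so that $a$ is not a mirror. Negating the box if necessary then gives $(1,2)$, contrary to Lemma~\ref{lem:three}. In the last case, Lemma~\ref{lem:central} shows that $a$ is not a mirror and $n\geq3$. After negating if necessary, $a+1$ is not a mirror either, and Lemma~\ref{lem:three} again gives a contradiction.
\end{proof}

\subsection{Reduction to the finite groups}

\begin{proposition}
\label{prop:necessary}
Every Hultman element of $W$ is defined by pseudo-inclusions.
\end{proposition}

\begin{proof}
Let $w$ be Hultman, and suppose $(a,b)$ is a bad box. Up to taking inverses and symmetries of the Coxeter diagram, Proposition~\ref{prop:cut} and Lemma~\ref{lem:small} leave three cases. (In type C, an element not involving $s_0$ falls under the third.)

\smallskip
\noindent{\it Case 1: type A, with $s_1s_0\not\leq w$.}
There is a reduced factorization $w=w_1w_2$ with $w_1\in\langle s_2,\ldots,s_n\rangle$ and $w_2\in\langle s_1,\ldots,s_{n-1}\rangle$, where $s_n=s_0$. Deleting the edge between $s_n$ and $s_1$ from the Coxeter diagram gives $S_{n+1}$. Let $w'$ be the product $w_1w_2$ in that group.

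In both groups, the lower interval is $[\id,w_1][\id,w_2]$, and $u_1u_2=u_1'u_2'$ exactly when $u_1^{-1}u_1'=u_2u_2'^{-1}\in\langle s_2,\ldots,s_{n-1}\rangle$. In both groups, the hyperplanes attached to the word are linearly equivalent to those of $\Inv(w_1)\cup\Inv(w_2^{-1})$. These are distinct, so the word is also reduced in $S_{n+1}$. Hence $s(w')=s(w)$ and $c(w')=c(w)$, and $w'$ is Hultman.

Let $Y_j:=\{x\mid jn<w_2(x)<jn+n+1\}$. The restriction of $w$ to each $Y_j$ has pattern $w'$, and every inversion of $w$ lies within some $Y_j$. Consecutive sets $Y_j$ share one entry, and the others are disjoint. So every cycle of inversions lies in a single $Y_j$. For $x\in U$ and $x'\in D$, the entries
$$x,\quad a-\hf,\quad w^{-1}(b-\hf),\quad x',\quad a+\hf,\quad w^{-1}(b+\hf)$$
form such a cycle once repetitions are omitted. Thus $w'$ has a bad box, contradicting Theorem~\ref{thm:finite}.

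\smallskip
\noindent{\it Case 2: type C, with $w=w_1s_0w_2$ reduced and $w_1,w_2\in\langle s_1,\ldots,s_n\rangle$.}
Changing the order of $s_0s_1$ from $4$ to $3$ gives $B_{n+1}$, acting on $\I\cap(-1,N+1)$. Let $w'$ be the product $w_1s_0w_2$ in that group.

In both groups, the lower interval is the disjoint union of $[\id,w_1][\id,w_2]$ and $[\id,w_1]s_0[\id,w_2]$. Moreover $u_1s_0u_2=u_1's_0u_2'$ exactly when $u_1^{-1}u_1'=u_2u_2'^{-1}\in\langle s_2,\ldots,s_n\rangle$. The hyperplanes attached to the word are linearly equivalent to those of $\Inv(w_1)\cup\{\alpha_0\}\cup s_0\Inv(w_2^{-1})$, and changing the group only rescales $\alpha_0$ in this configuration. As before, $w'$ is Hultman. It is the pattern formed by the entries $x$ of $w$ for which $x$ or $w(x)$ lies in $(0,N)$.

Suppose a multiple $m$ of $N$ lies weakly between $a$ and $b$. Since $d_w(m,m)=1$, the box $(m,m)$ is not bad. Negating if necessary, we may assume $a\leq m\leq b$ and $a<b$. Then $U$ is a nonempty subset of the singleton $U_w(m,m)$, so the two are equal. But $U_w(m,m)$ contains the border entry $a+\hf$ if $a<m$, and the border entry $w^{-1}(b-\hf)$ if $m<b$. This is impossible.

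So after translating we have $0<a,b<N$. The border entries and all entries of $U$ and $D$ then belong to the pattern $w'$. Thus $w'$ has a bad box, contradicting Theorem~\ref{thm:finite}.

\smallskip
\noindent{\it Case 3: type C, with $s_{i-1}s_is_{i+1}\not\leq w$ for some $0<i<n$.}
Put $t=s_i$, $P=\langle s_i,\ldots,s_n\rangle$, and $Q=\langle s_0,\ldots,s_i\rangle$. Cut a reduced word for $w$ just before the first $s_i$ having an $s_{i-1}$ to its left, or at the end if there is none. The right part has no $s_{i+1}$, and in the left part no $s_{i-1}$ precedes an $s_i$. Commuting letters shows that $w\in PQ$. Write $w=pt^\epsilon q$, reduced, with $p\in P$, $q\in Q$, $pt>p$, $tq>q$, and $\epsilon\in\{0,1\}$. Let $\pi=tq$ if $t\leq pt^\epsilon$, and let $\pi=q$ otherwise.

We claim that $\pi$ is Hultman. For $u\leq t^\epsilon q$, a shortest path from $pu$ to $w$ stays in $pQ$ by Corollary~\ref{cor:path}. Since $p$ is the shortest element of $pQ$, this path translates to one from $u$ to $t^\epsilon q$. So $t^\epsilon q$ is Hultman, and by symmetry so is $pt^\epsilon$.

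It remains to treat $\epsilon=0$ and $t\leq p$. Let $\mu$ and $\mu'$ count the chambers of $\mathcal{A}_p$ and $\mathcal{A}_{q^{-1}}$ on which $\alpha_i$ is everywhere positive. Let $\nu$ and $\nu'$ count the pairs $\{y,yt\}$ contained in $[\id,p]$ and $[\id,q^{-1}]$. Then
$$c(pt)=2c(p)-2\mu,\qquad s(pt)=2s(p)-2\nu,$$
and similarly for $tq$. Theorem~\ref{thm:hultman} gives $\mu\geq\nu\geq1$ and $\mu'\geq\nu'$. The arrangement $\mathcal{A}_w$ is linearly equivalent to $\mathcal{A}_p\cup\mathcal{A}_{q^{-1}}$. The spans of the roots of $P$ and $Q$ meet in $\mathbb{R}\alpha_i$, so a chamber of $\mathcal{A}_p$ meets a chamber of $\mathcal{A}_{q^{-1}}$ unless $\alpha_i$ has constant opposite signs on them. Also $P\cap Q=\{\id,t\}$. Therefore
$$c(w)=c(p)c(q)-2\mu\mu',\qquad s(w)=s(p)s(q)-2\nu\nu'.$$
Hence $\mu\mu'=\nu\nu'$. This forces $\mu'=\nu'$, so $tq$ is Hultman, proving the claim.

As a permutation of $\I$, the element $\pi$ consists of translates of an element of $Q\cong B_{i+1}$ acting on $(-i-1,i+1)$, together with fixed points. By Theorem~\ref{thm:finite}, it has no bad box.

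Suppose $s_b\notin P$. Since $w\in P\pi$, the sets $U$, $D$, $L$, and $H$ are the same for $w$ and $\pi$. We show that $(a,b)$ is essential for $\pi$, which is a contradiction. The border conditions carry over from $w$, except possibly for a value $b\pm\hf$ moved by $P$. Applying an element of $G$, we may assume $b=i-1$, and we must show $\pi^{-1}(i-\hf)>a$. If $t\not\leq pt^\epsilon$, then $w\pi^{-1}$ fixes $i-\hf$, and this is clear. Otherwise $t\pi<\pi$, so if the inequality fails then both entries $\pi^{-1}(i\pm\hf)$ are less than $a$. As $a+\hf\in H$, this gives $\pi(a+\hf)>i+1$, so $a\geq i+1$. But then $D$ is empty, which is false.

Hence $s_b\in P$. By taking inverses and reversing the Coxeter diagram, we also get $s_a\in Q$. Put $v=t^\epsilon q$. No entry of $L$ forms an inversion of $w$, or therefore of $v$, with an entry of $H$. So some integer $m$ lies above $v(L)$ and below $v(H)$. In particular,
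$$v(a-\hf)<m<v(a+\hf),\qquad p^{-1}(b-\hf)<m<p^{-1}(b+\hf).$$
The first pair lies in one orbit of $Q$ and the second in one orbit of $P$, so $s_m\in P\cap Q$. Applying an element of $G$, we may assume $m=i$. The two orbits are then $\I\cap(-i-1,i+1)$ and $\I\cap(i-1,N-i+1)$. It follows that $a\leq i\leq b$, that $v(a+\hf)=i+\hf$, and that $p^{-1}(b-\hf)=i-\hf$. Any $x\in U$ has $x<i<w(x)$, so $i-1<v(x)<i+1$. Then $x$ is a border entry, which is impossible. So $U$ is empty, and the box is not bad.
\end{proof}

\section{Pattern avoidance}
\label{sect:patterns}

An affine permutation {\bf contains} $v\in S_m$ if some $m$ of its entries have values in the same relative order as $v$, and {\bf avoids} $v$ otherwise. This is the notion used by Billey and Crites~\cite{BC} to study rational smoothness. The criterion of Gasharov and Reiner carries over directly.

\begin{proposition}
\label{prop:classical}
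An element $w\in\tS_n$ has no bad box if and only if it avoids $4231$, $35142$, $42513$, and $351624$.
\end{proposition}

\begin{proof}
The border entries of a bad box, together with one entry each of $U$ and $D$, form a finite permutation with a bad box. By~\cite{GR}, it contains one of the four patterns.

Conversely, each of the four patterns has a bad box. Given an occurrence in $w$, consider the rectangle of boxes of $w$ that divide the occurrence in the same way as that bad box. Any step out of the rectangle moves a border entry of the occurrence into $U\cup D$. So a box minimizing $h_w$ on the rectangle is essential, and it has $d_w\geq1$.
\end{proof}

Billey and Postnikov~\cite{BP} define the pattern of $w$ in a parabolic subgroup $P$, meaning a conjugate of a standard one, to be the element of $P$ whose inversions are the inversions of $w$ that are roots of $P$. In contrast with Woo's list for $B_n$, there are infinitely many minimal non-Hultman patterns in affine type.

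\begin{theorem}
\label{thm:nolist}
Let $W=\tS_n$ with $6\mid n$, or $W=\tC_n$ with $3\mid n$. Then $W$ has an element that is not Hultman, although its pattern in every proper parabolic subgroup is Hultman.
\end{theorem}

\begin{proof}
Define $w$ by $w(x+6)=w(x)+6$ and
$$w(x)=\begin{cases}9-x&\text{if }0<x<3,\\ 3-x&\text{if }3<x<6.\end{cases}$$
This permutation is odd and has total displacement zero, so it lies in $W$. Every integer lies in exactly three rising arcs. So $w$ is not narrow, and hence not Hultman.

The ascents of $w$ and of $w^{-1}$ show that an essential box has $a\in6\Z$ and $b\in3+6\Z$. Negative entries have values less than $3$, and positive entries have values greater than $-3$. So $d_w=0$ at every such box, and $w$ is defined by pseudo-inclusions.

A proper parabolic subgroup $P$ is finite, so it fixes a vector of nonzero level, by averaging. Taking patterns identifies the Bruhat graph on $wP$ with that of $P$. An element below the pattern of $w$ thus corresponds to some $u\in wP$ with $u\leq w$. By Proposition~\ref{prop:sufficient}, there is a directed path from $u$ to $w$ with independent labels. These labels lie in $M(w^{-1}u)$, so they are roots of $P$. By Theorem~\ref{thm:hultman}, the pattern of $w$ in $P$ is Hultman.
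\end{proof}

\end{document}
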